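\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Hopf Arborescent Links, Bracket Words, and a Short Proof\\ that the Genus Defect is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The genus defect of a link is the gap between its genus and its four-dimensional genus. Dehornoy, Lunel and de Mesmay proved that, for each fixed $k$, some algorithm decides whether a Hopf arborescent link has defect at most $k$, both smoothly and topologically. We give a short proof of this theorem. We encode the Seifert surfaces of these links by words of signed brackets, so that erasing any matching pair of brackets removes one band. This is checked by cancelling two curls in a diagram. The rest of the argument needs only the Alexander polynomial and the theorems of Reidemeister and Ramsey. It also shows that the surfaces are well-quasi-ordered by the minor relation.
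\end{abstract}

\section{Introduction}

A \emph{link} is a finite union of disjoint, tamely embedded, oriented circles in $\Sp^3$, and a \emph{knot} is a link with one component. The \emph{genus} $g(L)$ of a link $L$ is the least genus of a connected oriented surface in $\Sp^3$ bounded by $L$. Letting the surface enter the ball $\B^4$ gives the \emph{$4$-genus} $g_4(L)$, which has a smooth version and a topological, locally flat version. Algorithmically, these invariants are far apart. Normal surface theory computes the genus of a knot~\cite{HLP}, whereas no known procedure tells whether a given knot has $4$-genus zero (see the survey~\cite{Manolescu}).

Dehornoy, Lunel and de Mesmay~\cite{DLM} found a class of links on which a four-dimensional question can nevertheless be decided. These are the \emph{Hopf arborescent links}, which bound the surfaces made by plumbing positive and negative Hopf bands along a tree. The question concerns the \emph{genus defect} $\Delta g(L)=g(L)-g_4(L)$.

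\subparagraph*{Our results.} We give a simpler proof of their main theorem.

\begin{theorem}[\cite{DLM}]\label{T:main}
Fix an integer $k$, and fix either the smooth or the topological category. There is an algorithm which, given a diagram of a Hopf arborescent link $L$, decides whether $\Delta g(L)\le k$.
\end{theorem}

Their second theorem follows along the way. A surface $\Sigma'$ is a \emph{minor} of $\Sigma$ if it is isotopic to a subsurface of $\Sigma$ whose complement has no open disc among its components.

\begin{theorem}[\cite{DLM}]\label{T:wqo}
In every infinite sequence of Hopf arborescent surfaces, some term is a minor of a later one.
\end{theorem}

We keep the plan of~\cite{DLM}: the surfaces are encoded by a well-quasi-ordered set on which the defect is monotone, so that bounded defect has finitely many obstructions. As in that paper, the obstructions are shown to exist but are not computed.

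The main simplification is in the encoding. A plumbing square can be cut along either diagonal, and the two cuts create opposite full twists. In~\cite{DLM}, the core of each band is directed according to the sign of its \emph{parent}. Leaves, roots and vertices of degree two are then removed by separate lemmas. The last of these treats four combinations of signs, two of which involve an orientation mismatch that must be corrected at the next band. We direct each core according to its \emph{own} sign. The cut that respects directions then always cancels the twist of the band being removed, whatever its neighbours are. Thus a single move deletes an arbitrary vertex of the tree (Proposition~\ref{P:erase}).

We also dispense with three tools used in~\cite{DLM}.
\begin{itemize}
\item Kruskal's tree theorem is replaced by one short minimal-counterexample argument (Proposition~\ref{P:words}). This suffices because arbitrary vertices may now be deleted.
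\item The theory of fibred links and Murasugi sums is replaced by the observation that a Seifert matrix is triangular (Lemma~\ref{L:genus}).
\item The algorithm for link equivalence, which rests on deep results about $3$-manifolds, is replaced by Reidemeister's theorem. Our criterion can be tested on any one encoding of the input, so we never have to certify that two links are different.
\end{itemize}

\subparagraph*{Related work.} Surface minors go back to Baader~\cite{Baader} and to Baader and Dehornoy~\cite{BD}, who applied Higman's lemma to positive braids on a fixed number of strands. The monotonicity of the defect is due to Baader, Feller, Lewark and Liechti~\cite[Lemma~6]{BFLL}, and Liechti~\cite{Liechti20} used it to characterise prime positive braid knots of bounded defect by finitely many minors. For positive bands, Liechti~\cite{Liechti16} already contracts edges of trees to find minors, and records the classical triangular Seifert matrix. Cutting a plumbing square along a diagonal is taken from~\cite{DLM}.

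The combinatorics is classical too. Our order on words is known as ordered tree inclusion~\cite{KM}. That it is a well-quasi-order is a special case of the theorems of Higman~\cite{Higman} and Kruskal~\cite{Kruskal}, and we prove it by the method of Nash-Williams~\cite{NW}.

\subparagraph*{Organization of this paper.} Section~\ref{S:prelim} sets up notation and orders the words. Section~\ref{S:surfaces} turns words into surfaces and proves Theorem~\ref{T:wqo}. Section~\ref{S:decide} proves Theorem~\ref{T:main}, and Section~\ref{S:examples} illustrates the encoding with links of large defect.

\section{Preliminaries}\label{S:prelim}

\subparagraph*{Knot theory.} All surfaces are compact and oriented. A \emph{Seifert surface} of $L$ is a connected surface in $\Sp^3$ with oriented boundary $L$. Let $b(L)$ be the least first Betti number of a Seifert surface of $L$. Let $b_4(L)$ be the least first Betti number of a connected surface with oriented boundary $L$ that is properly embedded in $\B^4$, smoothly or locally flatly according to the chosen category. A connected surface of genus $g$ with $m\ge1$ boundary components has first Betti number $2g+m-1$, so
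\begin{equation}\label{E:defect}
2\,\Delta g(L)=b(L)-b_4(L).
\end{equation}

We use two textbook theorems, for which see~\cite[Chapters~1 and~6]{Lickorish}.

\begin{theorem}[Reidemeister]\label{T:reid}
Two oriented diagrams represent isotopic links if and only if, up to planar isotopy, a finite sequence of Reidemeister moves transforms one into the other.
\end{theorem}

\begin{theorem}[Alexander polynomial]\label{T:alex}
Let $\Sigma$ be a Seifert surface of $L$. Let $V$ be a matrix of the form $(a,c)\mapsto\lk(a,c^+)$ on $H_1(\Sigma;\mathbb Z)$, where $c^+$ is $c$ pushed to the positive side of $\Sigma$. Up to a factor $\pm t^j$, the polynomial $\det(V-tV^{T})$ depends only on $L$.
\end{theorem}

\subparagraph*{Ribbon diagrams.} A \emph{ribbon diagram} is a drawing of a graph in the plane, with an over-strand chosen at every crossing. Our graphs have vertices of degree four and two free ends. The \emph{thickening} of the diagram is the surface obtained by replacing each vertex by a square and each edge by a thin band, all nearly parallel to the plane, with the positive side facing the reader.

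A \emph{curl} is a loop as in the first Reidemeister move, and its \emph{sign} is that of its crossing. A curl thickens to one full twist in the band, whose handedness is given by that sign (see~\cite{Kauffman}). Hence two consecutive curls of opposite signs can be removed by an isotopy of the thickening supported near them.

A \emph{Hopf band} of sign $\eps\in\{+,-\}$ is an unknotted annulus whose boundary circles have linking number $\eps1$. Since these circles run in opposite directions, it is the thickening of a circle with one curl of sign $-\eps$.

\subparagraph*{Well-quasi-orders.} A \emph{word} is a balanced string of brackets in which each matching pair carries a sign. Formally, the empty string is a word, and if $x$ and $y$ are words then so are $xy$, $[x]_+$ and $[x]_-$. We denote by $|w|$ the number of pairs in $w$. We write $u\le w$ if $u$ is obtained from $w$ by erasing some matching pairs, with their signs, and keeping what they enclose. For example,
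\[
[\,[\,]_+[\,]_-\,]_+\ \le\ [\,[\,[\,]_+[\,]_-\,]_-\,]_+ .
\]
This is a partial order. Every nonempty word has the form $[x]_\eps\,y$, where $x$ and $y$ are strictly below it. Moreover, $x\le x'$ and $y\le y'$ imply $[x]_\eps\,y\le[x']_\eps\,y'$.

Call an infinite sequence of words \emph{bad} if no term is $\le$ a later term. The next proposition says that $\le$ is a \emph{well-quasi-order}. Its proof uses Ramsey's theorem~\cite{Ramsey}: if the two-element subsets of $\N$ are given finitely many colours, then all two-element subsets of some infinite set have the same colour.

\begin{proposition}\label{P:words}
There is no bad sequence of words.
\end{proposition}

\begin{proof}
Suppose there is one. Choose $w_0,w_1,\dots$ in turn, with $|w_n|$ as small as possible subject to $w_0,\dots,w_n$ being the beginning of a bad sequence. Then $(w_n)$ is bad. In particular no $w_n$ is empty, so we may write $w_n=[x_n]_{\eps_n}y_n$. For all $i<j$ we have $w_i\not\le w_j$, and hence
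\[
\eps_i\ne\eps_j,\qquad\text{or}\qquad x_i\not\le x_j,\qquad\text{or}\qquad y_i\not\le y_j .
\]
By Ramsey's theorem, the same alternative holds for all $i<j$ in some infinite set $\{n_0<n_1<\cdots\}$. It is not the first one, as there are only two signs. If it is the second, then
\[
w_0,\ \dots,\ w_{n_0-1},\ x_{n_0},\ x_{n_1},\ \dots
\]
is bad, because $w_i\le x_{n_r}$ with $i<n_0$ would give $w_i\le w_{n_r}$. As $|x_{n_0}|<|w_{n_0}|$, this contradicts the choice of $w_{n_0}$. The third alternative is excluded in the same way, with $y$ in place of $x$.
\end{proof}

\section{Hopf arborescent links and bracket words}\label{S:surfaces}

\subsection{Plumbing along a tree}

Let $\alpha$ be a properly embedded arc in a surface $\Sigma\subset\Sp^3$, and let $Q\subset\Sigma$ be a thin rectangle around it. Take a small ball on the positive side of $\Sigma$ that touches $\Sigma$ exactly along $Q$. Place in this ball a Hopf band $H$ that meets the boundary sphere exactly in $Q$, with its core running along $\alpha$. The surface $\Sigma\cup H$ is obtained by \emph{plumbing $H$ along $\alpha$}, and $Q$ is the \emph{plumbing square}. Up to isotopy, the result depends only on the sign of $H$ and the isotopy class of $\alpha$ in $\Sigma$.

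A \emph{transverse arc} of a Hopf band is an arc joining its two boundary circles.

\begin{definition}\label{D:hopf}
A \emph{Hopf arborescent surface} is built from a Hopf band by finitely many plumbings of Hopf bands. Each plumbing is along a transverse arc of one of the earlier bands, and this arc avoids all earlier plumbing squares. The boundary of such a surface is a \emph{Hopf arborescent link}.
\end{definition}

This is the construction of~\cite{DLM}, where the successive choices are recorded in a signed plane tree.

\subsection{From words to surfaces}

To each word $w$ we associate a ribbon diagram $\Gamma(w)$, drawn in a box along a horizontal \emph{axis} directed from left to right. For the empty word it is the axis alone. The diagram $\Gamma(xy)$ is $\Gamma(x)$ followed by $\Gamma(y)$. The diagram $\Gamma([x]_\eps)$ is drawn as follows (Figure~\ref{F:cut}, left).
\begin{enumerate}
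\item Draw a circle $C$ centred on the axis, meeting it at $p$ on the left and at $q$ on the right. Make $p$ a vertex, and let $C$ cross over the axis at $q$.
\item Direct $C$ so that the crossing at $q$ has sign $\eps$. This means clockwise for $\eps=+$ and counterclockwise for $\eps=-$.
\item On the half of $C$ that leads from $p$ to $q$, insert first a small copy of $\Gamma(x)$, rotated so that its axis follows the direction of $C$, and then a small curl of sign $-\eps$.
\end{enumerate}
Let $\Sigma(w)$ be the thickening of $\Gamma(w)$, and let $L(w)$ be its oriented boundary. A diagram of $L(w)$ can be computed from $w$ by doubling the strands of $\Gamma(w)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=0.9,
  ins/.style={draw,fill=white,inner sep=2pt},
  crl/.style={draw,circle,fill=white,inner sep=1pt}]
\draw (-2,0) -- (1.05,0);
\draw[->] (1.35,0) -- (2,0);
\draw (0,0) circle (1.2);
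\draw[->] (-80:1.2) arc (-80:-95:1.2);
\fill (-1.2,0) circle (0.09);
\node[below left] at (-1.2,0) {$p$};
\node[below right] at (1.2,0) {$q$};
\node at (-125:1.5) {$C$};
\node[ins,rotate=25] at (115:1.2) {$\Gamma(x)$};
\node[crl] at (45:1.2) {$-$};

\draw[->,thin] (2.4,0) -- (3.6,0) node[midway,above] {cut};

\begin{scope}[xshift=6cm]
\fill[blue!15] (1.2,0) arc (0:-165:1.2) to[out=105,in=180] (-0.9,0) -- cycle;
\draw (-2,0) -- (-1.5,0) to[out=0,in=-105] (165:1.2) arc (165:-165:1.2)
      to[out=105,in=180] (-0.9,0) -- (1.05,0);
\draw[->] (1.35,0) -- (2,0);
\draw[->] (-80:1.2) arc (-80:-95:1.2);
\node[below right] at (1.2,0) {$q$};
\node[ins,rotate=25] at (115:1.2) {$\Gamma(x)$};
\node[crl] at (45:1.2) {$-$};
\end{scope}

\node at (8.7,0) {$\simeq$};
\draw[->] (9.4,0) -- (12.4,0);
\node[ins] at (10.9,0) {$\Gamma(x)$};
\end{tikzpicture}
\caption{Left: the diagram $\Gamma([x]_+)$, where the small disc stands for a negative curl. Middle: after the cut at $p$, the shaded region is bounded by a positive curl. Right: the two curls cancel.}
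\label{F:cut}
\end{figure}

Each pair of brackets in $w$ contributes one closed curve with a curl, which we call its \emph{circle}. The \emph{parent} of this circle is the circle of the smallest enclosing pair, or the axis if there is no such pair. A circle meets its parent at one vertex and passes over it at one crossing. Apart from this, distinct curves do not meet in the drawing. Therefore $\Sigma(w)$ is connected, and its $|w|$ circles form a basis of $H_1(\Sigma(w);\mathbb Z)$.

\begin{proposition}\label{P:encode}
Up to isotopy, the Hopf arborescent surfaces are exactly the surfaces $\Sigma([x]_\eps)$.
\end{proposition}

\begin{proof}
The surface $\Sigma([\,]_\eps)$ is a Hopf band of sign $\eps$ with two tabs coming from the axis, and an isotopy retracts the tabs. Every word $[x]_\eps$ arises from $[\,]_\eps$ by repeatedly inserting an empty pair inside the outer brackets. By induction on the number of bands, it suffices to match these insertions with the plumbings of Definition~\ref{D:hopf}, the bands being the thickened circles.

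Inserting $[\,]_\eta$ adds a small circle with a curl, which lies above the previous surface except at its vertex. Its thickening is thus a Hopf band of sign $\eta$, plumbed along a transverse arc of its parent's band.

Conversely, let $\alpha$ be a transverse arc of the band of a pair $[y]_\delta$ that avoids the squares. Write $y=y_1\cdots y_m$, with each $y_i$ enclosed in a single pair. The circle of $[y]_\delta$ carries its own vertex and one vertex for each $y_i$, so it consists of $m+1$ edges. Each edge contains one of the $m+1$ positions before, between or after the factors $y_i$. Slide $\alpha$ along its edge to that position. Crossings and curls are no obstacle, since the slide takes place within the surface. Plumbing along $\alpha$ now amounts to inserting an empty pair there.
\end{proof}

\subsection{Minors from erasing brackets}

\begin{proposition}\label{P:erase}
If $u$ is obtained from $w$ by erasing one matching pair, then $\Sigma(w)$ is isotopic, as an oriented surface, to $\Sigma(u)$ with one band attached along its boundary.
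\end{proposition}

\begin{proof}
The erasure replaces a factor $[x]_\eps$ by $x$. We work in the box containing $\Gamma([x]_\eps)$, which meets the rest of $\Gamma(w)$ only at the two ends of its axis.

One diagonal of the square at $p$ separates the incoming part of the axis and the outgoing part of $C$ from the other two half-edges. Remove a thin band around this diagonal. In the diagram, this smooths the vertex $p$ in accordance with the directions (Figure~\ref{F:cut}, middle).

Follow the resulting strand. It turns from the axis onto $C$, runs through $\Gamma(x)$, and runs through the curl of sign $-\eps$. It then passes over $q$, returns towards $p$ along the other half of $C$, and leaves along the axis, passing under $q$. The loop between the two passages through $q$ bounds an empty half-disc, so it is a curl. Its sign is $\eps$, since the directions at $q$ have not changed. The two curls are consecutive and opposite, so they cancel by an isotopy inside the box. What remains is $\Gamma(x)$, up to planar isotopy.
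\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:wqo}]
By Proposition~\ref{P:encode}, the sequence can be written as $(\Sigma(w_n))_{n\in\N}$. Proposition~\ref{P:words} gives $i<j$ with $w_i\le w_j$. By Proposition~\ref{P:erase}, the surface $\Sigma(w_j)$ is obtained from a copy of $\Sigma(w_i)$ by attaching bands one after another. At each stage the free sides of the new band lie on the boundary, so every component of the complement of that copy reaches the boundary. Hence no such component is an open disc.
\end{proof}

\section{Deciding the genus defect}\label{S:decide}

\subsection{Monotonicity on words}

\begin{proposition}\label{P:mono}
In either category, $u\le w$ implies $\Delta g(L(u))\le\Delta g(L(w))$.
\end{proposition}

We first check that $\Sigma(w)$ has minimal genus.

\begin{lemma}\label{L:genus}
For every word $w$ we have $b(L(w))=|w|$.
\end{lemma}

\begin{proof}
Put $n=|w|$. The surface $\Sigma(w)$ shows that $b(L(w))\le n$. List its circles $c_1,\dots,c_n$ with parents before their children. For $i<j$, the curve $c_j^+$ never passes under $c_i$, so $\lk(c_i,c_j^+)=0$. Also $\lk(c_i,c_i^+)=\pm1$, because $c_i$ has a single curl. The Seifert matrix $V$ is therefore triangular with determinant $\pm1$. It follows that the coefficients of $t^0$ and $t^n$ in $\det(V-tV^T)$ are both nonzero. By Theorem~\ref{T:alex}, no Seifert matrix of $L(w)$ can have size less than $n$.
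\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:mono}]
We may assume that $|w|=|u|+1$. By Proposition~\ref{P:erase}, the link $L(w)$ is obtained from $L(u)$ by one oriented saddle move. Take a connected surface in $\B^4$ realising $b_4(L(u))$, and add to the ball a collar $\Sp^3\times[0,1]$ containing this saddle cobordism. We obtain a connected oriented surface bounded by $L(w)$, in the same category, whose first Betti number is larger by one. Thus $b_4(L(w))\le b_4(L(u))+1$. By~\eqref{E:defect} and Lemma~\ref{L:genus},
\[
2\,\Delta g(L(w))=|w|-b_4(L(w))\ \ge\ |u|-b_4(L(u))=2\,\Delta g(L(u)).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\mathcal F_k$ be the set of words $f$ that are minimal for $\le$ among those with $\Delta g(L(f))>k$. Its elements are pairwise incomparable, so it is finite by Proposition~\ref{P:words}. By Proposition~\ref{P:mono}, every word $w$ satisfies
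\begin{equation}\label{E:test}
\Delta g(L(w))\le k\quad\Longleftrightarrow\quad\text{no $f\in\mathcal F_k$ satisfies $f\le w$.}
\end{equation}
The finite list $\mathcal F_k$ depends only on $k$ and the category, and is made part of the algorithm.

Let $D$ be a diagram of a Hopf arborescent link $L$. Up to planar isotopy, diagrams are finite combinatorial objects, and each admits finitely many Reidemeister moves. For $n=0,1,2,\dots$, list the diagrams obtained from $D$ by at most $n$ moves, and compare them with the diagrams of the links $L(w)$ with $|w|\le n$. By Proposition~\ref{P:encode} and Theorem~\ref{T:reid}, a match is eventually found, and it provides a word $w$ with $L(w)$ isotopic to $L$. Now list the at most $2^{|w|}$ words below $w$, and answer yes exactly when none of them belongs to $\mathcal F_k$. The answer is correct by~\eqref{E:test}.
\end{proof}

\section{Examples: words with large defect}\label{S:examples}

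It is shown in~\cite{DLM} that the defect of Hopf arborescent links is unbounded, and words give a quick way to see this. Concatenating words forms the boundary connected sum of their surfaces. The words $[\,[\,]_+]_+$ and $[\,[\,]_-]_-$ give the two trefoils, so their concatenation $s$ gives the square knot, which is smoothly slice. Hence $L(s^n)$ is smoothly slice too. It has genus $2n$ by Lemma~\ref{L:genus}, and so it has defect $2n$ in both categories. The link $L([s^n]_+)$ is Hopf arborescent by Proposition~\ref{P:encode}. Since $s^n\le[s^n]_+$, Proposition~\ref{P:mono} shows that its defect is at least $2n$.

\begin{thebibliography}{99}

\bibitem{Baader} S.~Baader. Positive braids of maximal signature. \emph{Enseign. Math.} 59 (2013), 351--358.

\bibitem{BD} S.~Baader and P.~Dehornoy. Minor theory for surfaces and divides of maximal signature. arXiv:1211.7348, 2012.

\bibitem{BFLL} S.~Baader, P.~Feller, L.~Lewark and L.~Liechti. On the topological 4-genus of torus knots. \emph{Trans. Amer. Math. Soc.} 370 (2018), 2639--2656.

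\bibitem{DLM} P.~Dehornoy, C.~Lunel and A.~de Mesmay. Hopf arborescent links, minor theory, and decidability of the genus defect. In \emph{40th International Symposium on Computational Geometry (SoCG 2024)}, LIPIcs 293, 48:1--48:18. arXiv:2312.09094.

\bibitem{HLP} J.~Hass, J.~C.~Lagarias and N.~Pippenger. The computational complexity of knot and link problems. \emph{J. ACM} 46 (1999), 185--211.

\bibitem{Higman} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc.} (3) 2 (1952), 326--336.

\bibitem{Kauffman} L.~H.~Kauffman. \emph{On Knots}. Annals of Mathematics Studies 115, Princeton University Press, 1987.

\bibitem{KM} P.~Kilpel\"ainen and H.~Mannila. Ordered and unordered tree inclusion. \emph{SIAM J. Comput.} 24 (1995), 340--356.

\bibitem{Kruskal} J.~B.~Kruskal. Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture. \emph{Trans. Amer. Math. Soc.} 95 (1960), 210--225.

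\bibitem{Lickorish} W.~B.~R.~Lickorish. \emph{An Introduction to Knot Theory}. Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem{Liechti16} L.~Liechti. Positive braid knots of maximal topological 4-genus. \emph{Math. Proc. Cambridge Philos. Soc.} 161 (2016), 559--568.

\bibitem{Liechti20} L.~Liechti. On the genus defect of positive braid knots. \emph{Algebr. Geom. Topol.} 20 (2020), 403--428.

\bibitem{Manolescu} C.~Manolescu. From knots to four-manifolds. arXiv:2601.05425, 2026.

\bibitem{NW} C.~St.~J.~A.~Nash-Williams. On well-quasi-ordering finite trees. \emph{Proc. Cambridge Philos. Soc.} 59 (1963), 833--835.

\bibitem{Ramsey} F.~P.~Ramsey. On a problem of formal logic. \emph{Proc. London Math. Soc.} (2) 30 (1930), 264--286.

\end{thebibliography}

\end{document}
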